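\documentclass[11pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\eps{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\renewcommand{\P}{\mathbb P}
\newcommand\diag{\operatorname{diag}}
\newcommand\dist{\operatorname{dist}}
\newcommand\clip{\operatorname{clip}}
\newcommand\off{{\mathrm{off}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{goal}[theorem]{Goal}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[example]{Remark}

\title{On the Global Identifiability of Overcomplete Dictionaries via $\ell_1$-Minimisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

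\begin{document}
\maketitle

\begin{abstract}
\noindent The $\ell_1$-criterion for dictionary learning selects, among all factorisations $Y=\Psi Z$ with $K$ unit norm atoms, those with smallest $\|Z\|_1$. Gribonval and Schnass asked when the dictionary $\Phi\in\R^{d\times K}$ generating the data is its only global minimiser, up to signs and order of the atoms. We show that this holds with high probability for $N$ signals with symmetrically distributed $S$-sparse coefficients, provided that $\Phi$ has coherence $\mu\le c/\log^2N$, that $S\le cK/(\|\Phi\|^2\log N)$ and that $N\ge KS\log^8N/c$. For tight frames this allows sparsity of order $d/\log N$. For overcomplete dictionaries only local optimality was known, and only for $S=O(1/\mu)$ and at least of the order of $K^3S$ signals. We also prove that every global minimiser of the penalised criterion is close to $\Phi$ under small noise. For bases we obtain global identifiability at linear sparsity from $O(K\log K)$ signals.
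\end{abstract}

\begin{IEEEkeywords}
dictionary learning, sparse coding, $\ell_1$-minimisation, global identifiability, finite sample size
\end{IEEEkeywords}

\section{Introduction}

Dictionary learning tries to explain signals $Y=(y_1,\dots,y_N)$ in $\R^d$ as sparse combinations of $K$ atoms. Often the atoms themselves are the object of interest. They are read as sources, as receptive fields or, more recently, as features of a neural network \cite{do26}. Such a reading presupposes that the learning criterion prefers the generating dictionary to every other one.

The classical criterion, which goes back to \cite{of96,zp01}, measures sparsity by the sum $\|Z\|_1$ of the moduli of all coefficients. With $\mathcal D$ the set of $d\times K$ matrices with unit norm columns, it reads
\begin{align}\label{P1}
\min_{\Psi\in\mathcal D,\,Z}\|Z\|_1\quad\text{subject to}\quad \Psi Z=Y,
\end{align}
and its penalised version for noisy data is
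\begin{align}\label{P2}
\min_{\Psi\in\mathcal D,\,Z}\ \tfrac12\|Y-\Psi Z\|_F^2+\alpha\|Z\|_1 .
\end{align}
Gribonval and Schnass \cite[Section II]{gs10} posed the problem of \emph{global identifiability}: for $Y=\Phi X$ with, say, an incoherent $\Phi$, when are the signed permutations of $\Phi$ the only global minimisers of \eqref{P1}?

Most of what is known concerns local minima. Incoherent bases are local minimisers given $O(K\log K)$ Bernoulli--Gaussian signals \cite{gs10}, and Wu and Yu \cite{wy18} found an almost sharp condition for this. Geng, Wang and Wright \cite{gww11} proved local optimality of overcomplete dictionaries with coherence $\mu$, for sparsity $S=O(1/\mu)$ and a sample size of order at least $K^3S$. They asked what happens far beyond $1/\mu$, a quantity which is $O(\sqrt d)$ as soon as $K\ge2d$. For \eqref{P2}, Gribonval, Jenatton and Bach \cite{gjb15} located a local minimum near $\Phi$, under a cumulative coherence condition and with of the order of $dK^3$ signals.

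Two lines of work come closer to the global question. Wang, Wu and Yu \cite{wwy20} showed that a generating basis is the only \emph{sharp} local minimum. They point out that no global identifiability result for \eqref{P1} was available, and give an example in which the generating basis is a local but not a global minimum. Hu and Huang \cite{hh23} and Sun and Huang \cite{sh25} obtain global identifiability of complete and overcomplete dictionaries, respectively, but for new criteria involving the volume of the dictionary. There are also algorithms with global guarantees, for instance \cite{sww12,agmm15,bks15,nw22}, which do not describe the minimisers of \eqref{P1}. To our knowledge the following has therefore remained open, even for incoherent bases.

\begin{goal}
Let $\Phi$ be incoherent and let $X$ have $N$ random sparse columns. Show that for $N$ polynomial in $K$, with high probability, every global minimiser of \eqref{P1} with $Y=\Phi X$ is a signed permutation of $(\Phi,X)$.
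\end{goal}

We reach this goal using the idea behind Schnass' local analysis of the K-SVD criterion \cite{sc13}. She compares two effects of perturbing the dictionary. On the generating supports there is a quadratic loss, whose average can be computed thanks to the sign and permutation symmetry of the coefficients. A gain from other supports needs an exceptional sign sequence, and these are too rare to make up for the loss. We carry out this comparison on the dual side of \eqref{P1} and for arbitrary competitors $\Psi$. The main point is to bound the exceptions, simultaneously for all $\Psi$, \emph{in proportion to the squared distance} between $\Psi$ and $\Phi$. The comparison then works at every distance.

Section~\ref{sec:not} fixes notation and tools. Section~\ref{sec:asy} contains the coefficient model and the calculations in expectation. In Section~\ref{sec:fin} we prove the identification results, first for bases, then for overcomplete dictionaries and finally with noise. Section~\ref{sec:dis} discusses what remains open, and the appendix supplies the uniform estimates.

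\section{Notations and Conventions}\label{sec:not}

We write $M^\star$, $\|M\|$ and $\|M\|_F$ for the transpose, operator norm and Frobenius norm. The columns of $X$ are $x_n$, with entries $x_n(i)$, and likewise for other matrices. The restriction of a vector $l$ to an index set $J$ is $l|_J$, and $P_J$ is the corresponding coordinate projection. The generating dictionary $\Phi=(\phi_1,\dots,\phi_K)\in\mathcal D$ has rank $d$, hollow Gram matrix $\Theta=\Phi^\star\Phi-\I$ and coherence $\mu=\max_{i,j}|\Theta_{ij}|$. Submatrices are denoted by $\Phi_J$, $\Theta_{JJ}$ and $\Theta_{Jj}$. We let $\dist(\Psi,\Phi)$ be the minimum of $\|\Psi-\Phi\Pi\|_F$ over signed permutation matrices $\Pi$, and abbreviate
\[
L=\log N,\qquad \theta=S/K,\qquad \eta=\theta\|\Phi\|^2\ge\theta,\qquad m=\theta N .
\]
The function $\rho(t)=\min(t^2,|t|)$ is $2$-Lipschitz and satisfies $\rho(t+t')\le4\rho(t)+4\rho(t')$. For vectors we set $\rho(l)=\sum_i\rho(l(i))$.

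The coefficient model has a parameter $\kappa$. Constants hidden in $\lesssim$ and $O(\cdot)$ depend on $\kappa$ only. We first fix a sufficiently small $\gamma=\gamma(\kappa)>0$ and then a sufficiently small $c=c(\kappa,\gamma)>0$. Our hypotheses always imply $N\ge K/c$. An event is called \emph{likely} if it fails with probability at most $N^{-30}$. We use the following known results.

\begin{itemize}
\item[(T1)] \emph{Bernstein's inequality} \cite{pi94,tr12}. Let $\xi_n$ be independent and centred with $\|\xi_n\|\le B$. For Euclidean vectors put $v=\sum\E\|\xi_n\|_2^2$, and for $K\times K$ matrices put $v=\max(\|\sum\E\xi_n\xi_n^\star\|,\|\sum\E\xi_n^\star\xi_n\|)$. Then $\|\sum\xi_n\|\lesssim\sqrt{vL}+BL$ except with probability $N^{-40}$. A binomial variable with mean $v$ is $O(v+y)$ except with probability $e^{-y}$.
\item[(T2)] \emph{Hoeffding's comparison}, see \cite{gn10}. The expectation of a convex function of a sum of vectors sampled without replacement is at most that for sampling with replacement.
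\item[(T3)] \emph{Contraction} \cite{mz03}. For independent random signs $\varsigma_k$, a $\beta$-Lipschitz function $\varphi$ and bounded functions $l_k,F$,
\[
\E\sup_p\Big[\sum_k\varsigma_k\varphi(l_k(p))+F(p)\Big]\le\E\sup_p\Big[\beta\sum_k\varsigma_kl_k(p)+F(p)\Big].
\]
\item[(T4)] \emph{Random subdictionaries} \cite{cd12}. Let $J$ be a uniform $k$-subset, $\delta\in(0,1)$ and $a\ge1$. If $\mu\le\frac{\delta}{2(1+a)\log K}$ and $k\le\frac{\delta^2K}{4e^2(1+a)\|\Phi\|^2\log K}$, then $\P(\|\Theta_{JJ}\|\ge\delta)\le216K^{-a}$.
\item[(T5)] \emph{Bousquet's inequality} \cite[Theorem 12.5]{blm13}. Let $(\xi_{n,t})_t$, $n\le N$, be i.i.d.\ separable centred processes with $\xi_{n,t}\le B$ and variances at most $v$. Then $\zeta=\sup_t\sum_n\xi_{n,t}$ satisfies $\zeta\lesssim\E\zeta+\sqrt{NvL}+BL$ except with probability $N^{-40}$.
\end{itemize}

\section{Asymptotic results}\label{sec:asy}

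A simple observation shows what a global argument has to take into account.

\begin{example}\label{ex:extra}
Suppose that $\mu<1$ and that $x_n(1),x_n(2)>0$ for some $n$. Since $\|\phi_1+\phi_2\|_2<2$, adding the atom $(\phi_1+\phi_2)/\|\phi_1+\phi_2\|_2$ to $\Phi$ gives a factorisation of cost less than $\|X\|_1$. Thus one spare atom destroys optimality, even for an orthonormal basis.
\end{example}

So new atoms do bring a gain. We have to show that it is smaller than the loss caused by giving up the old ones.

\subsection{The coefficient model}

We use symmetric distributions as in \cite{sc13}, with sparsity in place of decay.

\begin{definition}
A random vector $x\in\R^K$ is $(S,\kappa)$-admissible if its law is invariant under permutations and sign changes of the coordinates, if $\|x\|_0\le S$ and $\|x\|_\infty^2\le\kappa L$ almost surely, and if $\E\|x\|_1=S$ and $\E\|x\|_2^2\le\kappa S$.
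\end{definition}

Let $I$ be the support of $x$ and $\sigma\in\{0,\pm1\}^K$ its sign pattern. Given the moduli, the signs on $I$ are independent and uniform. By symmetry and the Cauchy--Schwarz inequality,
\[
\E|x(i)|=\theta,\qquad\P(i\in I)\le\theta,\qquad\vartheta:=\E x(i)^2\in[\theta,\kappa\theta].
\]
Given a non-zero value of $x(i)$, any other index belongs to $I$ with probability at most $\frac{S-1}{K-1}\le\theta$. For independent admissible columns $x_1,\dots,x_N$ we write $I_n$ for the supports, $\Sigma=(\sigma_1,\dots,\sigma_N)$, $D_i=\sum_n|x_n(i)|$ and $D=\diag(D_i)$.

\begin{remark}
Random signs on a uniform support of size $S$ are admissible. The $S$-sparse Gaussian model of \cite{gww11} is covered too, as is the Bernoulli($p$)--Gaussian model of \cite{gs10} if $pK\ge L$, with $S=\lceil12pK\rceil$. Indeed, conditioning all columns on $\|x_n\|_0\le S$ and $\|x_n\|_\infty\le6\sqrt L$ discards an event of probability at most $N^{-15}$. After multiplication by a constant the columns are then admissible with an absolute constant $\kappa$.
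\end{remark}

\subsection{An inequality for bases}

Define the norm
\[
\|t\|_*=\theta\max\big\{\ip tg:\ \|g\|_\infty\le\tfrac34,\ \|g\|_2\le\tfrac1{100}\theta^{-1/2}\big\}.
\]

\begin{proposition}\label{prop:basis}
If $x$ is admissible, $\theta\le0.02$ and $t(i)=0$, then $\E\big(1_{i\notin I}|\ip tx|\big)\ge1.15\|t\|_*$.
\end{proposition}

\begin{proof}
We test against a clipped linear function of the signs. Let $g$ attain the maximum, so that $t(k)g(k)\ge0$ for all $k$. Put $\chi=1_{i\notin I}\clip(1.2\ip g\sigma)$, where $\clip$ truncates to $[-1,1]$. Fix $k\ne i$, and let $y=1.2|g(k)|\le0.9$ and $\xi=1.2\sum_{j\ne k}g(j)\sigma(j)$. We have $\clip(\xi+y)-\clip(\xi-y)\ge2y1_{|\xi|\le0.1}$. Averaging over $\sigma(k)$ therefore gives
\[
\E\big(t(k)x(k)\chi\big)\ge1.2\,t(k)g(k)\,\E\big(|x(k)|1_{i\notin I}1_{|\xi|\le0.1}\big).
\]
Given a non-zero value of $x(k)$, the second moment of $\xi$ is at most $1.44\,\theta\|g\|_2^2\le1.44\cdot10^{-4}$. By Chebyshev's inequality the last expectation is at least $\theta(1-\theta-0.0144)$. Summing over $k$ proves the claim.
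\end{proof}

\subsection{A dual vector for overcomplete dictionaries}

In this subsection we assume $\mu\le c/L^2$ and $\eta\le c/L$, and we set $\tau=\gamma^2/L$.

\begin{definition}
A vector $\lambda\in\R^K$ is diffuse if $\|\lambda\|_\infty\le\tau$ and $\lambda=\Phi^\star v-t$ for some $v,t$ with $\|v\|_2\le1$ and $\|t\|_2\le2$.
\end{definition}

Diffuse vectors satisfy $\|\lambda\|_2\le3\|\Phi\|$, and the columns of $\Theta$ are diffuse. For a unit vector $v$, let $t$ consist of the entries of $\Phi^\star v$ of modulus larger than $\tau$. Any set $J$ with $|J|\le1/\mu$ has $\|\Phi_J^\star v\|_2^2\le2$, and $1/\mu\ge2/\tau^2+1$. Hence
\begin{align}\label{split}
\|t\|_0\le2/\tau^2,\qquad\|t\|_2^2\le2,\qquad\Phi^\star v-t\ \text{ is diffuse}.
\end{align}

We need a dual vector $u$ with $\Phi_I^\star u=\sigma|_I$ such that $\E(u\,x(i))$ is parallel to $\phi_i$. The usual least squares choice \cite{fu04} has the first property but in general not the second. We remove its bias with the help of unused atoms. Given $x$, choose $J\supset I$ uniformly among the sets of size $2S$, so that $J$ itself is a uniform $2S$-subset. Let $\Upsilon$ be the diagonal matrix on $J$ with entries $1$ on $I$ and $-(|I|-1)/(2S-|I|)$ on $J\setminus I$. Define $s\in\R^K$, supported on $J$, by
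\begin{align}\label{defs}
s|_J=\sigma|_J-(\I+\Theta_{JJ})^{-1}\Upsilon\Theta_{JJ}\,\sigma|_J\qquad\text{if }\|\Theta_{JJ}\|\le\tfrac12,
\end{align}
and by $s=\sigma$ otherwise.

\begin{proposition}\label{prop:dual}
(a) We have $\E(sx^\star)=\theta\I$.\\
(b) It is likely that
\begin{align}\label{good}
\|\Theta_{JJ}\|\le\gamma,\quad\max_j\|\Theta_{Jj}\|_2\le\gamma,\quad\Phi_I^\star\Phi s=\sigma|_I,\quad\|s\|_2\le2\sqrt S,\quad\|s-\sigma\|_\infty\le\gamma.
\end{align}
(c) For every fixed diffuse $\lambda$ it is likely that $|\ip s\lambda|\le\gamma/2$.
\end{proposition}

\begin{proof}
(a) Clearly $\E(\sigma x^\star)=\theta\I$. Averaging over the signs turns $(s-\sigma)x(i)$ into zero or, if $\|\Theta_{JJ}\|\le\frac12$ and $i\in I$, into $-|x(i)|(\I+\Theta_{JJ})^{-1}\Upsilon\Theta_{Ji}$. Given $J$, $|I|$ and $|x(i)|\neq0$, each $j\in J\setminus\{i\}$ lies in $I$ with probability $(|I|-1)/(2S-1)$. So $\Upsilon_{jj}$ has conditional mean zero. Since $\Theta_{ii}=0$, the claim follows.

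(b), (c) The first bound in \eqref{good} is (T4) with $a\log K=41L$. Assume that it holds. Then $(\I+\Theta_{JJ})s|_J=\sigma|_J+(\I-\Upsilon)\Theta_{JJ}\sigma|_J$, which equals $\sigma$ on $I$. The matrix $H=(\I+\Theta_{JJ})^{-1}\Upsilon\Theta_{JJ}$ has norm at most $1$, so $\|s\|_2\le2\sqrt S$. As $H=\Upsilon\Theta_{JJ}-\Theta_{JJ}H$, its $j$-th row has norm at most $2\|\Theta_{Jj}\|_2$.

For a fixed diffuse $\lambda$, (T2) and Chernoff's bound give
\[
\|\lambda|_J\|_2^2\lesssim\eta+\tau^2L\lesssim\gamma^4/L
\]
except with probability $N^{-40}$. This applies in particular to each column of $\Theta$. Given $I$ and $J$, both $\ip s\lambda$ and the entries of $s-\sigma$ are then Rademacher sums of variance $O(\gamma^4/L)$. By Hoeffding's inequality each of them is $O(\gamma^2)$ except with probability $N^{-40}$.
\end{proof}

\section{Finite sample size results}\label{sec:fin}

\subsection{Bases}

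\begin{theorem}\label{th:basis}
Let $\Phi\in\mathcal D$ be a basis, $K=d$, and let $X$ have $N$ independent $(S,\kappa)$-admissible columns. There is $c=c(\kappa)>0$ such that if
\[
\mu\le\tfrac18,\qquad S\le cK/\|\Phi\|^2,\qquad N\ge c^{-1}KL(1+L/S),
\]
then, except with probability $N^{-10}$, the global minimisers of \eqref{P1} with $Y=\Phi X$ are exactly the signed permutations of $(\Phi,X)$.
\end{theorem}

\begin{proof}
For a basis, competing coefficients depend linearly on $X$, so we can argue row by row. The row inequality below is a relative of the conditions on $\|X^\star t\|_1$ in \cite{gs10,hh23}.

We have $m\ge L(S+L)/c$. Fix $i$, and let $\zeta_i$ be $\sum_n\sigma_n(i)x_n$ with the $i$-th entry set to zero. Its summands are centred, bounded by $\sqrt{\kappa SL}$, and have second moment at most $\E(|I|\|x\|_2^2)/K\le\kappa S\theta$. By (T1) it is likely that $\|\zeta_i\|_2\le\gamma m$ and $|D_i-m|\le\gamma m$.

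The unit ball of $\|\cdot\|_*$ is the convex hull of the $\ell_1$-ball of radius $4/(3\theta)$ and the $\ell_2$-ball of radius $100/\sqrt\theta$. On it we have $\|t\|_2\lesssim1/\theta$, and $f_t(x)=1_{i\notin I}|\ip tx|$ satisfies $\E f_t\lesssim1$ and $\E f_t^2\lesssim1/\theta$. Symmetrisation, (T3) and (T1) give
\[
\E\sup_{\|t\|_*\le1}\sum_n\big(\E f_t-f_t(x_n)\big)\lesssim\theta^{-1}\big(\sqrt{mL}+L^{3/2}\big)+\sqrt{NK}\lesssim\sqrt c\,N.
\]
By (T5) the supremum is likely to be at most $\gamma N$. Assume that these events hold for all $i$.

Let $t'$ be $t$ with its $i$-th entry set to zero. Splitting the signals according to whether $i\in I_n$ and using Proposition~\ref{prop:basis}, we get for all $i$ and $t$
\begin{align}\label{row}
\|X^\star t\|_1\ge D_i|t(i)|-|\ip{\zeta_i}{t'}|+(1.15-\gamma)N\|t'\|_*\ge D_i|t(i)|+1.1N\|t'\|_* .
\end{align}
For a unit vector $\psi$ let $g=\Phi^\star\psi$, and let $i$ be the index of its largest entry in modulus. All other entries have modulus at most $\sqrt{(1+\mu)/2}\le3/4$, and $\|g\|_2\le\|\Phi\|\le\theta^{-1/2}/100$. Hence
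\begin{align}\label{row2}
\ip t{Dg}\le D_i|t(i)||g(i)|+(1+\gamma)N\|t'\|_*\le\|X^\star t\|_1 .
\end{align}
For $t\neq0$, equality throughout forces $t'=0$ and $\psi=\pm\phi_i$.

By \eqref{row} the matrix $X$ has rank $K$. So if $\Psi Z=\Phi X$, then $\Psi$ is invertible and $Z=\Psi^{-1}\Phi X$. Let $t_j\ne0$ be the rows of $\Psi^{-1}\Phi$. Then $\sum_jt_j(k)\psi_j=\phi_k$, and \eqref{row2} gives
\[
\|Z\|_1=\sum_j\|X^\star t_j\|_1\ge\sum_j\ip{t_j}{D\Phi^\star\psi_j}=\sum_kD_k=\|X\|_1 .
\]
In case of equality each $\psi_j$ is an atom of $\Phi$ up to sign, and these atoms are distinct because $\Psi$ is invertible.
\end{proof}

\subsection{Overcomplete dictionaries}

For $K>d$ the competing coefficients are no longer linear in $X$, and $\Psi$ may be arbitrarily ill-conditioned. The following is our main result.

\begin{theorem}\label{th:main}
Let $\Phi\in\mathcal D$ and let $X$ have $N$ independent $(S,\kappa)$-admissible columns. There is $c=c(\kappa)>0$ such that if
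\begin{align}\label{hyp}
\mu\le\frac c{\log^2N},\qquad S\le\frac{cK}{\|\Phi\|^2\log N},\qquad N\ge\frac{KS\log^8N}c,
\end{align}
then the following holds except with probability $N^{-10}$. For all $\Psi\in\mathcal D$ and $Z\in\R^{K\times N}$, with $R=\Psi Z-\Phi X$,
\begin{align}\label{growth}
\|Z\|_1\ge\|X\|_1+\frac{SN}{100K}\dist(\Psi,\Phi)^2-3\sqrt{SN}\,\|R\|_F-\|R\|_F^2 .
\end{align}
Moreover, the global minimisers of \eqref{P1} with $Y=\Phi X$ are exactly the signed permutations of $(\Phi,X)$.
\end{theorem}

\begin{proof}
The plan is to reweight the dual vectors according to how well $\Psi$ covers each atom of $\Phi$. This exhibits a loss proportional to the squared distance. A gain can only come from correlations between $\Psi$ and the dual vectors. Their diffuse part is controlled by the random signs, and their sparse part by the random supports.

Draw $J_n$ and $s_n$ as in \eqref{defs}, independently for each $n$. We assume that the conclusions of Lemmata~\ref{lem:basic}, \ref{lem:golf}, \ref{lem:diffuse} and \ref{lem:coll} hold. From here on the argument is deterministic.

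\medskip\noindent\emph{Step 1: Matching the atoms.}
Let $G$ be the set of $i$ such that exactly one atom of $\Psi$ has $|\ip{\phi_i}{\psi_j}|>0.8$, and this correlation is at least $0.9$. Let $B_0$ be the set of $i$ for which all correlations are below $0.9$. Let $B_2$ contain the remaining indices, each of which has at least two correlations above $0.8$, and put $B=B_0\cup B_2$.

No unit vector has correlation above $0.8$ with two atoms of $\Phi$. Thus $|G|+2|B_2|\le K$, that is $|B_2|\le|B_0|$. This is where the number of atoms enters, compare Example~\ref{ex:extra}. After a signed permutation of $(\Psi,Z)$ we may assume $\ip{\phi_i}{\psi_i}\ge0.9$ for $i\in G$. Define $\Omega=\diag(\omega_i)$ by
\[
\omega_i=1/\ip{\phi_i}{\psi_i}\ \text{ on }G,\qquad\omega_i=1.1\ \text{ on }B_0,\qquad\omega_i=0.95\ \text{ on }B_2 .
\]
Let $V$ have columns $v_j=\omega_j\psi_j-\phi_j$ for $j\in G$ and $v_j=\psi_j$ for $j\in B$. Put $\eps_j=\|v_j\|_2$ and $r=\sum_j\eps_j^2$. For $j\in G$ we have $v_j\perp\phi_j$ and $\|\psi_j-\phi_j\|_2^2\le\eps_j^2=\omega_j^2-1\le1/4$. Together with $|B_2|\le|B_0|$ this gives
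\begin{gather}
\dist(\Psi,\Phi)^2\le2r,\qquad|\omega_i-1|\le\eps_i^2,\qquad\sum_i(\omega_i-1)\ge r/40,\label{weights}\\
\omega_i|\ip{\phi_i}{v_j}|\le0.99\quad\text{for all }i,j.\label{slack}
\end{gather}

\medskip\noindent\emph{Step 2: The loss.}
Define $h_n$ by $h_n(j)=z_n(j)/\omega_j-x_n(j)$ on $G$ and $h_n(j)=z_n(j)$ on $B$. Let $\Delta$ have columns $v_j$ for $j\in G$ and $-\phi_j$ for $j\in B$, so that $\|\Delta\|_F^2=r$. With $R_n$ the columns of $R$,
\[
q_n:=(\Phi P_G+V)h_n=R_n-\Delta x_n,\qquad\sum_n\|q_n\|_2^2\lesssim M_0:=mr+\|R\|_F^2 .
\]
With the corrections $w_n$ of Lemma~\ref{lem:golf}, our dual vectors are
\[
u_n=\Phi\tilde s_n+w_n,\qquad\tilde s_n=s_n+(\Omega-\I)\sigma_n .
\]
By \eqref{good} we have $\|u_n\|_2\le3\sqrt S$. Furthermore
\[
\sum_nu_nx_n^\star=\Phi\Omega D+\Phi(\Omega-\I)(\Sigma X^\star-D),
\]
and by Lemma~\ref{lem:basic} the last term has Frobenius norm at most $2\gamma m\sqrt r$. Since $v_j\perp\phi_j$ on $G$,
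\[
-\sum_n\ip{u_n}{\Delta x_n}=\sum_{i\in B}\omega_iD_i+O(\gamma mr).
\]
Set $g_n=\|z_n\|_1-\sum_{i\in G}\omega_i|x_n(i)|-\ip{u_n}{q_n}$. Summing over $n$, and using \eqref{weights} and $|D_i-m|\le\gamma m$, we obtain
\begin{align}\label{loss}
\|Z\|_1-\|X\|_1\ge\frac{mr}{40}-O(\gamma mr)-3\sqrt{SN}\|R\|_F+\sum_ng_n .
\end{align}
For \eqref{growth} it now suffices to prove $\sum_ng_n\ge-O(\sqrt\gamma M_0)$.

Put $b=SL/\gamma^2$. If $\|z_n\|_1>b/2$, then
\begin{align}\label{expensive}
g_n\ge b/2-2S\sqrt{\kappa L}-3\sqrt S\|q_n\|_2\ge1-\gamma\|q_n\|_2^2 .
\end{align}
These signals contribute at least $-O(\gamma M_0)$. In Steps 3 to 5 all sums over $n$ run over the remaining signals, for which $\|h_n\|_\infty\le b$.

\medskip\noindent\emph{Step 3: Splitting the correlations.}
Applying \eqref{split} to each $v_j/\eps_j$ with $\eps_j\ne0$ gives $\Phi^\star V=T+\Lambda$. Here $T$ keeps the entries of column $j$ of modulus above $\tau\eps_j$, and the $j$-th column of $\Lambda$ is $\eps_j$ times a diffuse vector. Let $F_n\subset J_n$ be the exceptional sets of Lemma~\ref{lem:coll}, and put $O_n=(I_n\cap G)\setminus F_n$.

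Write $h_n=a_n+e_n$, where $a_n$ keeps the entries on $O_n$ of modulus at most $1$. Let $e_n^\off$ be the part of $h_n$ outside $O_n$. Collect these vectors in matrices $A,E,E^\off$, with zero columns for the signals treated in \eqref{expensive}, and set
\[
M=M_0+\|A\|_F^2+\|E\|_1 .
\]
Each row of $\Sigma$, and hence of $A$, has $O(m)$ non-zero entries. Therefore
\begin{align}\label{cs}
\sum_{j,n}\eps_j|a_n(j)|\lesssim\sqrt{mr}\,\|A\|_F\le M,\qquad\sum_n\|(\Omega-\I)\sigma_n\|_2^2\lesssim mr .
\end{align}
The vectors $f_n:=q_n-\Phi a_n=\Phi P_Ge_n+Vh_n$ satisfy $\sum_n\|f_n\|_2^2\lesssim M$ and
\begin{align}\label{dec}
\Phi^\star f_n=k_n+Ta_n+l_n,\qquad k_n:=(P_G+T)e_n,\qquad l_n:=\Lambda h_n+\Theta P_Ge_n .
\end{align}
We claim that
\begin{align}\label{four}
\sum_n|\ip{s_n}{l_n}|,\quad\sum_n\|(Ta_n)|_{J_n}\|_1,\quad\sum_n\rho(l_n|_{J_n}),\quad\sum_n\|k_n|_{F_n}\|_1\quad\text{are all }O(\gamma M).
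\end{align}
The first bound follows from Lemma~\ref{lem:diffuse}(a) and \eqref{cs}. The second follows from Lemma~\ref{lem:coll}(a) and the Cauchy--Schwarz inequality.

For the third, the $j$-th column of $T$ has $\ell_1$-norm at most $2\eps_j/\tau$, so by \eqref{dec} and \eqref{cs}
\[
\theta\sum_n\rho(l_n)\lesssim\theta\sum_n\big(\|\Phi^\star f_n\|_2^2+\|k_n+Ta_n\|_1\big)\lesssim(\eta+\theta/\tau)M\le\gamma M .
\]
If $M\ge1$, Lemma~\ref{lem:diffuse}(b) now gives the bound. If $M<1$, then $r\le1/m\le\gamma$ and $\sum_n\|e_n\|_1^2\le M$. On $J_n$ the $j$-th column of $\Lambda$ has norm at most $\|\Phi_{J_n}^\star v_j\|_2\le2\eps_j$. Thus $\|l_n|_{J_n}\|_2\le2\sqrt r\|h_n\|_2+\gamma\|e_n\|_1$, and we square and sum.

For the fourth, use \eqref{dec}, the inequality $|t|\le1+\rho(t)$, and $\sum_n|F_n|\le\gamma^2M$. The sum is at most
\[
\Big(\sum_n|F_n|\Big)^{\frac12}\Big(\sum_n\|\Phi_{J_n}^\star f_n\|_2^2\Big)^{\frac12}+\sum_n\Big(\|(Ta_n)|_{J_n}\|_1+|F_n|+\rho(l_n|_{J_n})\Big)\lesssim\gamma M .
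\]

\medskip\noindent\emph{Step 4: The gain.}
By \eqref{good}, \eqref{dec} and $\Phi_{I_n}^\star w_n=0$,
\[
\ip{u_n}{q_n}=\ip{\Omega\sigma_n}{a_n}+\ip{(\Omega-\I)\sigma_n}{\Theta a_n}+\ip{w_n}{f_n}+\ip{\tilde s_n}{k_n+Ta_n+l_n}.
\]
The second and third terms sum to $O(\gamma M)$. This follows from \eqref{cs}, since $\|\Theta_{J_nJ_n}\|\le\gamma$, $\|w_n\|_2\le\gamma$ and $\|f_n\|_2\le2\|e_n\|_1+\sum_j\eps_j|a_n(j)|$. Next, $|yt|\le\sqrt\gamma\,y^2+\rho(t)/\sqrt\gamma$ whenever $|y|\le1$. So \eqref{cs} and \eqref{four} give $\sum_n|\ip{(\Omega-\I)\sigma_n}{l_n}|\lesssim\sqrt\gamma M$. Let $\tilde t_j$ be the columns of $P_G+T$. The other bounds in \eqref{four} now yield
\begin{align}\label{gain}
\sum_n\ip{u_n}{q_n}=\sum_n\ip{\Omega\sigma_n}{a_n}+\sum_{j,n}\pi_{jn}e_n(j)+O(\sqrt\gamma M),\qquad\pi_{jn}:=\ip{\tilde s_n}{\tilde t_j|_{J_n\setminus F_n}}.
\end{align}

By Lemma~\ref{lem:coll}(b), $\tilde t_j|_{J_n\setminus F_n}$ consists of at most one large entry and a remainder of $\ell_1$-norm at most $\gamma$. Also $\|\tilde s_n-\Omega\sigma_n\|_\infty\le\gamma$. If $j\in O_n$, the large entry is $\tilde t_j(j)=1$, so
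\[
\pi_{jn}=\omega_j\sigma_n(j)+O(\gamma).
\]
If $j\notin O_n$, a large entry either lies outside $I_n$ or has the form $\ip{\phi_i}{v_j}$. So by \eqref{slack}
\[
|\pi_{jn}|\le0.99+O(\gamma).
\]

It remains to bound $\|z_n\|_1$ from below. For $j\in O_n$ we have $|z_n(j)|\ge\omega_j|x_n(j)|+\omega_j\sigma_n(j)h_n(j)$. For $j\in G\setminus O_n$ we have $|z_n(j)|\ge|h_n(j)|-|x_n(j)|$, where $x_n(j)=0$ unless $j\in F_n$. Consequently
\[
\|z_n\|_1-\sum_{i\in G}\omega_i|x_n(i)|\ge\ip{\Omega\sigma_n}{h_n|_{O_n}}+\|e_n^\off\|_1-3\sqrt{\kappa L}\,|F_n|.
\]
We sum over $n$, use $\sum_n|F_n|\le\gamma^2mr/L$ and subtract \eqref{gain}. The main terms on $O_n$ cancel, leaving
\begin{align}\label{gsum}
\sum_ng_n\ge\tfrac1{100}\|E^\off\|_1-O(\sqrt\gamma M).
\end{align}

\medskip\noindent\emph{Step 5: Absorbing the error.}
On $O_n$, equation \eqref{dec} reads
\[
h_n=\Phi^\star q_n-\Theta a_n-Te_n-Ta_n-l_n .
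\]
The description of $\tilde t_j$ in Step 4 shows that $\|(Te_n)|_{O_n}\|_1\le\gamma\|e_n\|_1+\|e_n^\off\|_1$. Moreover $\rho(h_n|_{O_n})=\|a_n\|_2^2+\|e_n|_{O_n}\|_1$. Applying $\rho$, summing, and using \eqref{good} and \eqref{four}, we get
\[
\|A\|_F^2+\|E\|_1\lesssim M_0+\|E^\off\|_1+\gamma M .
\]
As $\gamma$ is small, $M\lesssim M_0+\|E^\off\|_1$. So \eqref{gsum} becomes
\[
\sum_ng_n\ge\tfrac1{200}\|E^\off\|_1-O(\sqrt\gamma M_0).
\]
Together with \eqref{expensive}, \eqref{loss} and \eqref{weights}, this proves \eqref{growth}.

Finally, let $R=0$ and $\|Z\|_1\le\|X\|_1$. By \eqref{growth} we may assume $\Psi=\Phi$, so that $M_0=0$. Then \eqref{loss} shows that no signal falls under \eqref{expensive} and that $E^\off=0$. Hence $M=0$, which means $Z=X$.
\end{proof}

\begin{remark}
For a unit norm tight frame $\|\Phi\|^2=K/d$, so the sparsity condition is $S\le cd/\log N$. For instance, for large $d$ the union of the Dirac and Hadamard bases is globally identifiable at sparsity of order $d/\log d$ from $O(d^2\log^7d)$ signals. The local result in \cite{gww11} stops at order $\sqrt d$. For $N$ polynomial in $K$, our sparsity condition has the same order as the standard average-case condition for $\ell_1$-recovery with a \emph{known} dictionary \cite{cp09}.
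\end{remark}

\subsection{Noisy signals}

\begin{corollary}\label{cor:noise}
On the event of Theorem~\ref{th:main} the following holds for every noise matrix $\Xi$ and every $0<\alpha\le1/8$. Each global minimiser $(\Psi,Z)$ of \eqref{P2} with $Y=\Phi X+\Xi$ satisfies
\[
\frac1K\dist(\Psi,\Phi)^2\le1800\,\alpha+\frac{100\,\|\Xi\|_F^2}{\alpha SN}.
\]
\end{corollary}

\begin{proof}
Comparison with $(\Phi,X)$ gives $\frac12\|R-\Xi\|_F^2+\alpha\|Z\|_1\le\frac12\|\Xi\|_F^2+\alpha\|X\|_1$. We insert \eqref{growth} and $\frac12\|R-\Xi\|_F^2\ge\frac14\|R\|_F^2-\frac12\|\Xi\|_F^2$ to get
\[
\frac{\alpha SN}{100K}\dist(\Psi,\Phi)^2\le\|\Xi\|_F^2+3\alpha\sqrt{SN}\|R\|_F-\tfrac18\|R\|_F^2\le\|\Xi\|_F^2+18\alpha^2SN .\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:dis}

The unmodified $\ell_1$-criterion identifies incoherent dictionaries globally. This answers the question of \cite{gs10} on global minimisers for the standard random models, and the question of \cite{gww11} on sparsity beyond $1/\mu$, in the ranges of Theorems~\ref{th:basis} and~\ref{th:main}. Inequality \eqref{growth} also covers inexact optimisation. Any exact factorisation whose cost exceeds $\|X\|_1$ by at most $\delta SN$ has mean squared atom error at most $100\delta$.

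Several questions remain. We say nothing about spurious local minima, whose absence is the more ambitious objective formulated in \cite{gs10}, and we give no algorithm for solving \eqref{P1}. Our conditions are sufficient, and neither their constants nor the exponent $8$ have been optimised. We do not know whether the factor $S$ in the sample size is necessary for overcomplete dictionaries. It is not for bases, and the experiments in \cite{gww11} succeed with $5K\log K$ signals. Finally, the conditions involve $\log N$ because we require every signal to be well behaved. Allowing a fraction of outliers should be the first step towards linear sparsity at bounded redundancy.

\appendices
\section{Technical details for the proof of Theorem~\ref{th:main}}

Throughout we assume \eqref{hyp}. In particular $\theta\le\eta\le c/L$ and $m\ge S^2L^8/c$. Recall that $\tau=\gamma^2/L$ and $b=SL/\gamma^2$.

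\begin{lemma}\label{lem:basic}
Except with probability $N^{-20}$, \eqref{good} holds for all $n$, we have $\|X\|^2\lesssim m$ and $\|X\Sigma^\star-m\I\|\le\gamma m$, and any $k\le3$ distinct indices lie together in $O(\theta^kN+L)$ of the sets $J_n$. In particular $|D_i-m|\le\gamma m$.
\end{lemma}

\begin{proof}
The matrices $x_nx_n^\star$ and $x_n\sigma_n^\star$ have means $\vartheta\I$ and $\theta\I$, norms $O(SL)$ and matrix variances $O(SL\theta)$. By (T1) their sums deviate from the mean by $O(L\sqrt{Sm}+SL^2)\le\gamma m$. The counts are binomial with mean at most $(2\theta)^kN$. Proposition~\ref{prop:dual}(b) and a union bound complete the proof.
\end{proof}

The next lemma turns Proposition~\ref{prop:dual}(a) into an exact identity for the sample. It uses the golfing scheme of Gross \cite{gr11}, which was brought to dictionary learning in \cite{gww11}.

\begin{lemma}\label{lem:golf}
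Except with probability $N^{-15}$ there are $w_n\in\R^d$ with $\Phi_{I_n}^\star w_n=0$, $\|w_n\|_2\le\gamma$ and $\sum_n(\Phi s_n+w_n)x_n^\star=\Phi D$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the space of matrices $\Xi=(\xi_1,\dots,\xi_K)$ with $\xi_i\perp\phi_i$, and write $|\Xi|=\max_i\|\xi_i\|_2$. Split the signals into two halves. Let $\Xi^0\in\mathcal T$ have columns $\sum_n(\I-\phi_i\phi_i^\star)\Phi s_nx_n(i)$, summed over the first half. Under \eqref{good} this is the contribution of the first half to $\sum_n\Phi s_nx_n^\star-\Phi D$. The summands are centred by Proposition~\ref{prop:dual}(a). They have norm $O(S\sqrt L)$ and second moment $O(S\theta)$, where in the case $\|\Theta_{JJ}\|>\frac12$ we average over the signs. So it is likely that $|\Xi^0|\lesssim\sqrt{SmL}$. We cancel $\Xi^0$ using the $w_n$ of the second half. Exchanging the halves then proves the lemma.

Divide the second half into $\lceil20L\rceil$ batches of size $N'\gtrsim N/L$, with $w_n=0$ for leftover signals. Let $Q_n$ project onto the orthogonal complement of the span of $\Phi_{I_n}$. Given $\Xi\in\mathcal T$ independent of a batch, set on this batch
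\[
w_n=-\frac{Q_n\Xi x_n}{\vartheta N'},\qquad\Xi'=\Xi+\sum_nw_nx_n^\star\in\mathcal T .
\]
Averaging over the signs gives $\E\xi_i'=\vartheta^{-1}\E\big(x(i)^2(\I-Q)\xi_i\big)$. Under \eqref{good} we have $\|(\I-Q)\xi_i\|_2^2\le2\|\Phi_I^\star\xi_i\|_2^2$. As $\xi_i\perp\phi_i$, the right hand side has mean at most $2\eta\|\xi_i\|_2^2$ given a non-zero value of $x(i)$. By Jensen's inequality
\[
\|\E\xi_i'\|_2\le(2\eta+\kappa LN^{-30}/\theta)^{1/2}|\Xi|\le|\Xi|/4 .
\]
The vectors $Q_n\Xi x_nx_n(i)$ have norm $O(SL|\Xi|)$ and second moment $O(SL\vartheta|\Xi|^2)$, while $\vartheta N'\gtrsim m/L$. By (T1) it is thus likely that $|\Xi'|\le|\Xi|/2$. Applying (T1) to the signs of $x_n$ shows that it is also likely that $\|w_n\|_2\lesssim\sqrt SL^{5/2}|\Xi|/m$ throughout the batch.

Running through all batches defines linear maps on $\mathcal T$, namely $\Xi\mapsto w_n(\Xi)$ and the final residual $\mathcal R\Xi=\Xi+\sum_nw_n(\Xi)x_n^\star$. We apply the estimates to $\Xi^0$ and to each element of a fixed orthonormal basis of $\mathcal T$, which has at most $N^2$ elements. This yields
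\[
\|w_n(\Xi^0)\|_2\lesssim SL^3/\sqrt m\le\sqrt c,\qquad\|\mathcal R\Xi\|_F\le N^{-11}\|\Xi\|_F,\qquad\|w_n(\Xi)\|_2\le N\|\Xi\|_F
\]
for all $\Xi\in\mathcal T$. The vectors $w_n\big((\mathrm{id}-\mathcal R)^{-1}\Xi^0\big)$ cancel $\Xi^0$ exactly. Since $\|\Xi^0\|_F\le N^2$, they differ from $w_n(\Xi^0)$ by at most $2N^{-8}$, and so have norm at most $\gamma$.
\end{proof}

To count exceptional signals uniformly we combine the perceptron argument \cite{no62} with sample compression \cite{lw86}.

\begin{lemma}\label{lem:perc}
Let $\mathcal C$ be a closed convex set containing $0$. Let $\xi_1,\dots,\xi_N$ be independent with $\|\xi_n\|_2\le\varrho$, and suppose that $|\ip{\xi_n}p|\le\gamma/2$ is likely for each $n$ and each $p\in\mathcal C$. Then, except with probability $2N^{-29}$,
\[
\#\{n:|\ip{\xi_n}p|>y\}\le8\varrho^2\|p\|_2^2/y^2\qquad\text{for all }p\in\mathcal C,\ y\ge\gamma .
\]
\end{lemma}

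\begin{proof}
Replacing $p$ by $\gamma p/y$, we may take $y=\gamma$. Let $\mathcal N$ be the set to be counted and $\varsigma_n$ the sign of $\ip{\xi_n}p$. Start with $p_0=0$. As long as some $n\in\mathcal N$ has $\varsigma_n\ip{\xi_n}{p_k}\le\gamma/2$, let $p_{k+1}$ be the projection of $p_k+\gamma\varsigma_n\xi_n/(2\varrho^2)$ onto $\mathcal C$. Each step lowers $\|p_k-p\|_2^2$ by at least $\gamma^2/(4\varrho^2)$. So the process stops after $k\le4\varrho^2\|p\|_2^2/\gamma^2$ steps, and then $|\ip{\xi_n}{p_k}|>\gamma/2$ on all of $\mathcal N$.

If $|\mathcal N|>2k$, this last inequality holds for at least $k+1$ indices not used in the construction. For a fixed sequence of $k$ signed indices, $p_k$ is independent of the unused $\xi_n$. The probability that any sequence has $k+1$ such indices is therefore at most $\sum_{k\ge0}(2N)^k(N^{-29})^{k+1}\le2N^{-29}$.
\end{proof}

Part (b) of the next lemma follows the symmetrisation and contraction route familiar from matrix completion \cite{nw12}.

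\begin{lemma}\label{lem:diffuse}
Consider all choices of a set $G$, numbers $\eps_j\in[0,1]$, a matrix $\Lambda$ with columns $\eps_j\lambda_j$ where $\lambda_j$ is diffuse, and $A,E\in\R^{K\times N}$ with entries bounded by $b$. Put $r=\sum_j\eps_j^2$ and
\[
l_n=\Lambda(a_n+e_n)+\Theta P_Ge_n,\qquad W=mr+\|A\|_F^2+\|E\|_1+\sum_{j,n}\eps_j|a_n(j)| .
\]
Except with probability $N^{-15}$, for all these choices,
\[
\text{(a)}\ \ \sum_n|\ip{s_n}{l_n}|\le2\gamma W,\qquad\text{(b)}\ \ \sum_n\rho(l_n|_{J_n})\le2\theta\sum_n\rho(l_n)+8\gamma W+\gamma .
\]
\end{lemma}

\begin{proof}
(a) We use only three properties of the $s_n$. They are independent, they satisfy Proposition~\ref{prop:dual}(c), and it is likely that $\xi_n=(\Phi s_n,-s_n)$ has squared norm $O(SL)$. Replace $\xi_n$ by $0$ when this bound fails. Apply Lemma~\ref{lem:perc} to the convex set of pairs $(v,t)$ in the definition of diffuse vectors, noting that $\ip{\xi_n}{(v,t)}=\ip{s_n}{\Phi^\star v-t}$.

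Except with probability $N^{-27}$, no replacement occurs, $\|\Theta s_n\|_\infty\le\gamma$ for all $n$, and the numbers $p_{jn}=\eps_j|\ip{s_n}{\lambda_j}|$ satisfy
\[
p_{jn}^2\lesssim SL\eps_j^2,\qquad\#\{n:p_{jn}>y\}\lesssim SL\eps_j^2/y^2\quad\text{for all }y\ge\gamma\eps_j,\ y>0 .
\]
It follows that
\[
\sum_{n:\,p_{jn}>\gamma}p_{jn}\lesssim SL\eps_j^2/\gamma,\qquad\sum_{n:\,p_{jn}>\gamma\eps_j}p_{jn}^2\lesssim S^2L^2\eps_j^2/\gamma^2 .
\]
Using the first estimate for $E$ and the second for $A$, we get
\[
\sum_n|\ip{s_n}{l_n}|\le2\gamma\|E\|_1+\gamma\sum_{j,n}\eps_j|a_n(j)|+O\Big(\frac{bSLr}\gamma+\frac{SL\sqrt r\,\|A\|_F}\gamma\Big)\le2\gamma W .
\]

(b) Let $\zeta$ be the supremum over all choices of $\sum_n\rho(l_n|_{J_n})-2\theta\sum_n\rho(l_n)-8\gamma W$. The zero choice shows that $\zeta\ge0$, and $\zeta$ is a convex function of the indicator vectors of the $J_n$. By (T2), its expectation does not decrease if each $J_n$ is replaced by $2S$ independent uniform indices $i_{nk}$. The subtracted sum is exactly the mean of the first one. So symmetrisation and (T3) give
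\[
\E\zeta\le\E\sup\Big[2\sum_{n,k}\varsigma_{nk}\rho(l_n(i_{nk}))-8\gamma W\Big]\le4\,\E\sup\Big[\sum_n\ip{s_n'}{l_n}-2\gamma W\Big].
\]
Here $s_n'=\sum_k\varsigma_{nk}\delta_{i_{nk}}$, with $\delta_i$ the standard basis vectors.

The $s_n'$ have the three properties used in (a). Indeed, by (T1) it is likely that $|\ip{s_n'}\lambda|\lesssim\sqrt{\eta L}+\tau L\lesssim\gamma^2$ for a fixed diffuse $\lambda$, and that $\|(\Phi s_n',-s_n')\|_2\lesssim\min(S,\sqrt{SL}+L)\lesssim\sqrt{SL}$. So the last supremum vanishes except with probability $N^{-27}$. It never exceeds $6NSKb\le N^4/4$. Hence $\E\zeta\le N^{-23}$, and Markov's inequality gives (b).
\end{proof}

\begin{lemma}\label{lem:coll}
Consider all choices of a set $G$, numbers $\eps_j\in[0,1]$ and a matrix $T$ whose columns satisfy $\|t_j\|_0\le2/\tau^2$, $\|t_j\|_2^2\le2\eps_j^2$, and $t_j(j)=0$ for $j\in G$. Let $\tilde t_j$ be the columns of $P_G+T$ and $r=\sum_j\eps_j^2$. Except with probability $N^{-15}$, the following hold for all these choices.\\
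(a) For $j\in G$ we have $\sum_{n:\,j\in J_n}\|t_j|_{J_n}\|_1^2\le\gamma^2m\eps_j^2$.\\
(b) There are sets $F_n\subset J_n$ with $\sum_n|F_n|\le\gamma^2mr/L$ such that each $\tilde t_j|_{J_n\setminus F_n}$ has at most one entry of modulus above $\gamma^2$, and its entries of modulus at most $\gamma^2$ have $\ell_1$-norm at most $\gamma$.
\end{lemma}

\begin{proof}
We work on the event of Lemma~\ref{lem:basic}, and note that $\|t_j\|_1\le2\eps_j/\tau$.

(a) Expand the square and use the counts for pairs and triples. Up to a constant, the sum is at most
\[
(\theta^2N+L)\|t_j\|_2^2+(\theta^3N+L)\|t_j\|_1^2\lesssim\big(\theta m+\theta^2m/\tau^2+L/\tau^2\big)\eps_j^2\lesssim c\gamma^{-4}m\eps_j^2 .
\]

(b) Call an entry large if its modulus exceeds $\gamma^2$, and small otherwise. We build $F_n$ by two rules, writing $C_\gamma$ for constants depending on $\gamma$.

First, if $J_n$ contains at least two large entries of some $\tilde t_j$, put their positions into $F_n$. This requires $\eps_j\ge\gamma^2/2$, so it concerns at most $C_\gamma r$ columns. Each of them has at most $C_\gamma$ large entries. By the counts for pairs, this rule contributes at most $C_\gamma r(\theta m+L)$ to $\sum_n|F_n|$.

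Second, if the small entries of some $\tilde t_j$ in $J_n$ have $\ell_1$-norm above $\gamma$, put the positions of the non-zero ones into $F_n$. This requires $\eps_j>\gamma\tau/2$, so it concerns at most $C_\gamma L^2r$ columns. Each occurrence adds at most $C_\gamma L^2$ indices.

To count the occurrences, round the moduli of the small entries up to multiples of $\tau$. The resulting vector $t$ belongs to a fixed family of at most $N^{6/\tau^2}$ vectors with $\|t\|_\infty\le2\gamma^2$, $\|t\|_2\le3$ and $\|t\|_1\le4/\tau$. Take $\beta=\log(1/\theta)/(4\gamma^2)$, so that $e^{\beta t(i)}\le\theta^{-1/2}$. By (T2) and $e^y-1\le y+y^2e^y$,
\[
\E e^{\beta\|t|_J\|_1}\le\exp\Big(2\theta\sum_i(e^{\beta t(i)}-1)\Big)\le\exp\big(8\theta\beta/\tau+18\beta^2\sqrt\theta\big)\le e^{\beta\gamma/2+1}.
\]
Hence $\P(\|t|_J\|_1>\gamma)\le e\,\theta^{1/(8\gamma)}\le\theta^8$. By the binomial bound in (T1) and a union bound over the family, it is likely that every $t$ has $O(\theta^8N+L/\tau^2)$ occurrences. Altogether
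\[
\sum_n|F_n|\le C_\gamma r\big(\theta m+L^4\theta^7m+L^7\big)\le3C_\gamma c\,mr/L\le\gamma^2mr/L .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{agmm15} S.~Arora, R.~Ge, T.~Ma, and A.~Moitra. Simple, efficient, and neural algorithms for sparse coding. In {\em COLT}, 2015.
\bibitem{bks15} B.~Barak, J.A.~Kelner, and D.~Steurer. Dictionary learning and tensor decomposition via the sum-of-squares method. In {\em STOC}, 2015.
\bibitem{blm13} S.~Boucheron, G.~Lugosi, and P.~Massart. {\em Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{cp09} E.J.~Cand\`es and Y.~Plan. Near-ideal model selection by $\ell_1$ minimization. {\em Annals of Statistics}, 37, 2009.
\bibitem{cd12} S.~Chr\'etien and S.~Darses. Invertibility of random submatrices via tail-decoupling and a matrix Chernoff inequality. {\em Statistics \& Probability Letters}, 82, 2012. arXiv:1103.3063.
\bibitem{do26} W.~Dorrell. How optimality structures sparse dictionaries: theory for interpreting SAE representations. arXiv:2606.02385, 2026.
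\bibitem{fu04} J.-J.~Fuchs. On sparse representations in arbitrary redundant bases. {\em IEEE Transactions on Information Theory}, 50, 2004.
\bibitem{gww11} Q.~Geng, H.~Wang, and J.~Wright. On the local correctness of $\ell^1$-minimization for dictionary learning. arXiv:1101.5672, 2011.
\bibitem{gjb15} R.~Gribonval, R.~Jenatton, and F.~Bach. Sparse and spurious: dictionary learning with noise and outliers. {\em IEEE Transactions on Information Theory}, 61, 2015.
\bibitem{gs10} R.~Gribonval and K.~Schnass. Dictionary identification -- sparse matrix-factorisation via $\ell_1$-minimisation. {\em IEEE Transactions on Information Theory}, 56, 2010.
\bibitem{gr11} D.~Gross. Recovering low-rank matrices from few coefficients in any basis. {\em IEEE Transactions on Information Theory}, 57, 2011.
\bibitem{gn10} D.~Gross and V.~Nesme. Note on sampling without replacing from a finite collection of matrices. arXiv:1001.2738, 2010.
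\bibitem{hh23} J.~Hu and K.~Huang. Global identifiability of $\ell_1$-based dictionary learning via matrix volume optimization. In {\em NeurIPS}, 2023.
\bibitem{lw86} N.~Littlestone and M.~Warmuth. Relating data compression and learnability. Technical report, UC Santa Cruz, 1986.
\bibitem{mz03} R.~Meir and T.~Zhang. Generalization error bounds for Bayesian mixture algorithms. {\em Journal of Machine Learning Research}, 4, 2003.
\bibitem{nw12} S.~Negahban and M.J.~Wainwright. Restricted strong convexity and weighted matrix completion: optimal bounds with noise. {\em Journal of Machine Learning Research}, 13, 2012.
\bibitem{no62} A.B.J.~Novikoff. On convergence proofs on perceptrons. In {\em Symposium on the Mathematical Theory of Automata}, 1962.
\bibitem{nw22} A.~Novikov and S.~White. Dictionary learning for the almost-linear sparsity regime. arXiv:2210.10855, 2022.
\bibitem{of96} B.A.~Olshausen and D.J.~Field. Emergence of simple-cell receptive field properties by learning a sparse code for natural images. {\em Nature}, 381, 1996.
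\bibitem{pi94} I.~Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. {\em Annals of Probability}, 22, 1994.
\bibitem{sc13} K.~Schnass. On the identifiability of overcomplete dictionaries via the minimisation principle underlying K-SVD. arXiv:1301.3375, 2013.
\bibitem{sww12} D.~Spielman, H.~Wang, and J.~Wright. Exact recovery of sparsely-used dictionaries. In {\em COLT}, 2012.
\bibitem{sh25} Y.~Sun and K.~Huang. Global identifiability of overcomplete dictionary learning via L1 and volume minimization. In {\em ICLR}, 2025.
\bibitem{tr12} J.A.~Tropp. User-friendly tail bounds for sums of random matrices. {\em Foundations of Computational Mathematics}, 12, 2012.
\bibitem{wwy20} Y.~Wang, S.~Wu, and B.~Yu. Unique sharp local minimum in $\ell_1$-minimization complete dictionary learning. {\em Journal of Machine Learning Research}, 21, 2020.
\bibitem{wy18} S.~Wu and B.~Yu. Local identifiability of $\ell_1$-minimization dictionary learning: a sufficient and almost necessary condition. {\em Journal of Machine Learning Research}, 18, 2018.
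\bibitem{zp01} M.~Zibulevsky and B.A.~Pearlmutter. Blind source separation by sparse decomposition in a signal dictionary. {\em Neural Computation}, 13, 2001.
\end{thebibliography}
\end{document}
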